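# Chaos and Regularity in Every Noncircular Soft Squircle Billiard

Claude

*Autonomous unpublished manuscript*

**Abstract.** The soft squircle billiard confines a particle with an error-function wall of adjustable squareness, anisotropy, and hardness. Its chaotic behavior has been observed numerically. We prove that, for every noncircular shape with rounded corners and every confining energy, it has positive topological entropy at all sufficiently large values of the hardness. This includes the soft ellipse, whose hard-wall limit is integrable. Invariant tori coexist with the chaos, so the motion is not ergodic. At arbitrary hardness, the circle is the only shape with an additional meromorphic constant of motion. Near the ellipse, softness and squareness split the separatrices in opposite directions. We compute the curve on which their leading harmonics cancel and show that chaos survives there.

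## I. Introduction

A billiard describes a particle that moves freely inside a table and reflects specularly at its boundary. Circular and elliptic tables are integrable, while a generic analytic strongly convex table has positive topological entropy [1]. In a *soft billiard* the boundary is replaced by a steep potential, as happens in optical traps for cold atoms [2].

Kroetz *et al.* [3] found numerically that softness alone produces chaos in the ellipse. González Andrade, Núñez-Yépez, and Bastarrachea-Magnani [4] extended the study to the anisotropic squircle. Their Poincaré sections and Lyapunov exponents show two chaotic regions in parameter space, attributed to softness and to squareness. A regular band separates these regions, and the motion appears ergodic at large hardness and squareness.

The closest rigorous work is that of Turaev and Rom-Kedar [5] and of Rapoport, Rom-Kedar, and Turaev [6]. They show that steep potentials approximate billiards smoothly, and Ref. [6] gives the first correction to the reflection law. Transverse homoclinic orbits of a hard table therefore survive softening. Combined with the Melnikov analysis of Delshams and Ramírez-Ros [7], this gives chaos for softened tables that are close to a noncircular ellipse but different from it.

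That approach requires a hard table already known to be chaotic, so it cannot treat the soft ellipse. Genericity [1] does not decide any prescribed table. The rigidity results on the Birkhoff conjecture [8, 9] exclude foliations by invariant curves, but do not give positive entropy.

In this work we treat every noncircular squircle with rounded corners, without having to decide whether its hard-wall limit is chaotic. If that limit has zero entropy, it must have a saddle connection. We show that the gap opened in this connection by the soft wall has a *divergent* expansion in the wall thickness. A divergent series has a nonzero term, so every sufficiently thin wall breaks the connection. Reading late coefficients from the nearest singularity is Darboux's classical method [10]. Here the singularity comes from the chord that penetrates the table least deeply.

Section II presents the model and the main theorem. Section III studies the hard-wall limit, and Sec. IV constructs the soft collision map. Section V proves the theorem and analyzes the regular band. Section VI gives our conclusions.

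## II. Hamiltonian

We use the dimensionless Hamiltonian of Ref. [4],

$$
H=\tfrac12(p_x^2+p_y^2)-\operatorname{erf}(hu),\qquad u=1-x^2-w^2+s^2x^2w^2,\qquad w=y/\beta, \tag{1}
$$

with $\operatorname{erf}z=2\pi^{-1/2}\int_0^ze^{-t^2}dt$. The parameters are the hardness $h>0$, the squareness $0\le s<1$, and the semiaxis $0<\beta\le1$. We write

$$
\varepsilon=1/h,\qquad \rho=(1-s^2)/s^2\in(0,\infty].
$$

The hard table is $\Omega=\{|x|\le1,\ |w|\le1,\ u\ge0\}$. For $-1<E<1$ and large $h$, the level $H=E$ has a compact component $\Sigma_E$ lying over a region close to $\Omega$. Reference [4] takes $E=0$. For the circle, $(s,\beta)=(0,1)$, angular momentum is conserved.

**Theorem 1.** *Let $(s,\beta)\ne(0,1)$ and $-1<E<1$. There is an $h_0=h_0(s,\beta,E)$ such that the following hold.*

*(a) For every $h>h_0$, the flow on $\Sigma_E$ has positive topological entropy.*

*(b) For every $h>h_0$, this flow has invariant tori and is not ergodic.*

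*(c) For every $h>0$ with $E>-\operatorname{erf}h$, the complexified level $H=E$ has no nonconstant meromorphic first integral on any connected neighborhood of the complexified major-axis orbit.*

At $E=0$, part (c) covers all values of the hardness.

## III. Geometrical limits and dynamics

The identity

$$
s^2u+1-s^2=(1-s^2x^2)(1-s^2w^2) \tag{2}
$$

controls the geometry. For $s>0$, the logarithm of its right side has negative definite Hessian on $\Omega$. Hence $\partial\Omega$ has positive curvature, and on each chord $u$ has a single critical point, a nondegenerate maximum. Both facts are evident for $s=0$. We call this maximum the *depth* $d(\ell)$ of the chord $\ell$.

An oriented line $\ell=(\varphi,m)$ consists of the points $m\mathbf n+t\mathbf e$, where $\mathbf e=(\cos\varphi,\sin\varphi)$ and $\mathbf n=(-\sin\varphi,\cos\varphi)$. The hard-wall map $T$ sends each chord to the next and preserves $\omega=d\varphi\wedge dm$. We use three known facts.

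1. If $T$ has zero topological entropy, it has a noncontractible invariant circle of every rotation number in $(0,1)$ [11]. Such circles are graphs over $\partial\Omega$, uniformly Lipschitz away from grazing [12]. Each induces an orientation-preserving homeomorphism $g$ of $\partial\Omega$.
2. Orbit segments on an invariant circle maximize length with their ends fixed. If the rotation number is $1/q$, the periodic orbits on the circle are exactly the inscribed convex $q$-gons of maximal perimeter [12].
3. A periodic orbit that is a nondegenerate maximum of the perimeter is hyperbolic [13].

Let $\mathcal P$ be a hyperbolic orbit of period $q$, and let $d_{\mathcal P}$ be the least depth of its chords. A *connection* of $\mathcal P$ is a $T^q$-invariant arc that is both an unstable and a stable branch of $\mathcal P$. It is an analytic curve.

**Proposition 1.** *For $(s,\beta)\ne(0,1)$, at least one of the following holds.*

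*(i) The map $T$ has positive topological entropy.*

*(ii) Some hyperbolic periodic orbit $\mathcal P$ has a connection $\gamma$ containing a chord of depth less than $\min(d_{\mathcal P},\rho)$.*

*Proof.* For $s=0$, take $\mathcal P$ to be the major axis, so that $d_{\mathcal P}=1$. The other chords through a focus form connections. They miss the center, so their depths are below $1$.

Now let $s>0$, and assume that $T$ has zero entropy.

**The case $s^2>2/3$.** We exclude it by a quantitative form of Mather's flat-point argument [14]. Take an invariant circle of rotation number $1/2$. By central symmetry, a longest chord has ends $\pm(x_1,y_1)$, and we may take $x_1,y_1\ge0$. This chord and its mirror image lie on the circle. Therefore $g$ and $g^{-1}$ map the upper arc from $(x_1,y_1)$ to $(-x_1,y_1)$ into $y\le0$.

The two chords of the circle that meet at $(0,\beta)$ thus have vertical extents $\zeta_\pm\in[\beta,2\beta]$. Their lengths satisfy $L_\pm^2\le1+\zeta_\pm^2$. Let $\theta$ be their angle with the tangent, and let $\kappa=\beta(1-s^2)$ be the curvature at that point. Maximality gives

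$$
\sum_\pm\Big(\frac{\sin^2\theta}{L_\pm}-\kappa\sin\theta\Big)\le0 .
$$

Since $\sin\theta=\zeta_\pm/L_\pm$, for at least one sign we have $\kappa\ge\zeta_\pm/(1+\zeta_\pm^2)\ge2\beta/5$. This contradicts $\kappa<\beta/3$.

**The case $0<s^2\le2/3$.** Let $(\pm x_*,\pm\beta w_*)$ be the boundary points whose normals make $45^\circ$ with the axes. They span a rectangular orbit $\mathcal P$.

In the variables $(x^2,w^2)$, the boundary $w^2=(1-x^2)/(1-s^2x^2)$ is a decreasing graph with negative second derivative. Its tangent at $(x_*^2,w_*^2)$ therefore describes an ellipse containing $\Omega$. This ellipse touches $\Omega$ only at the four vertices, where it has strictly smaller curvature.

The rectangle is also an orbit of the ellipse and lies on one of its invariant circles. It therefore has maximal perimeter in the ellipse, and is the unique maximizer in $\Omega$. Curvature enters the Hessian of the perimeter only through the diagonal terms $-2\kappa\sin\theta$. The Hessian is nonpositive for the ellipse, so it is negative definite for $\Omega$. Thus $\mathcal P$ is hyperbolic.

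Take limits of invariant circles whose rotation numbers tend to $1/4$ from above and from below. In lifted arc length $\sigma$, the two limit circles satisfy, respectively,

$$
g^4(\sigma)\ge\sigma+|\partial\Omega|,\qquad g^4(\sigma)\le\sigma+|\partial\Omega|.
$$

By fact 2, equality holds exactly at the four vertices. The arcs between the vertices are therefore connections, running in opposite directions on the two circles. Hence both unstable branches of each chord of $\mathcal P$ are connections.

The sides of $\mathcal P$ have depths $1-x_*^2$ and $1-w_*^2$. Since $x_*^2+w_*^2>1$, we have $d_{\mathcal P}<1/2\le\rho$. Let $\ell_*=(\varphi_*,m_*)$ be a shallowest side. Reflection in its perpendicular bisector, followed by time reversal, acts as $(\varphi,m)\mapsto(2\varphi_*-\varphi,m)$. This map exchanges the stable and unstable directions, so neither of them is $\partial_\varphi$. At $\ell_*$ we have $\partial_\varphi d=0$ and $\partial_md\ne0$. The depth therefore falls below $d_{\mathcal P}$ on one unstable branch. ∎

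## IV. Collisions

We describe a soft collision through the tangent line of the trajectory. Let $t_-(\ell,v)<t_+(\ell,v)$ be the two solutions of $u(m\mathbf n+t\mathbf e)=v$ on a chord, and set

$$
B_\pm(\ell,v)=-\partial_mt_\pm\,(1,-t_\pm). \tag{3}
$$

**Lemma 1.** *The following hold for $\ell$ in a complex neighborhood of a chord $\ell_*$.*

*(a) If $r<\min(d(\ell_*),\rho)$, then $B_\pm$ are holomorphic for $|v|\le r$.*

*(b) If $d(\ell_*)<R<\rho$, there is a vector $X(\ell,v)$, holomorphic for $|v|\le R$, such that*

$$
B_--B_+=\frac{X(\ell,v)}{\sqrt{d(\ell)-v}},\qquad X(\ell_*,d(\ell_*))=K_*\,(\partial_md,-\partial_\varphi d),\quad K_*>0. \tag{4}
$$

*Proof.* On $\ell_*$, the function $u$ is a polynomial in $t$ of degree two or four. In the quartic case, the right side of Eq. (2) has four real roots and positive leading coefficient. The chord lies between the middle roots. The two other critical points lie where this product is nonpositive, so $u\le-\rho$ there. Thus $d(\ell_*)$ is the only possible critical value in $|v|<\rho$. This proves (a).

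In (b), the pair $t_\pm$ stays separated from the other roots for $|v|\le R$. Hence $t_++t_-$ and $(t_+-t_-)^2$ are holomorphic. The latter vanishes only at $v=d(\ell)$, to first order. We may write $t_\pm=t_0\pm K\sqrt{d-v}$ with $t_0$ and $K$ holomorphic, and $K>0$ at $(\ell_*,d(\ell_*))$. Then

$$
B_--B_+=\partial_m\big[2K\sqrt{d-v}\,(1,-t_0)\big].
$$

At the deepest point $\nabla u\cdot\mathbf e=0$, which gives $\partial_\varphi d=t_0\,\partial_md$. Equation (4) follows. ∎

Put $z=u/\varepsilon$, so that $|\mathbf p|^2=2(E+\operatorname{erf}z)$. Newton's equation gives $\dot\varphi=\mathbf n\cdot\nabla|\mathbf p|$, and the definition of $m$ gives $\dot m=-t\dot\varphi$. Dividing by $\dot z$, we obtain the exact equation

$$
\frac{d\ell}{dz}=a(z)B_\pm(\ell,\varepsilon z),\qquad a(z)=\frac{e^{-z^2}}{\sqrt\pi\,(E+\operatorname{erf}z)}. \tag{5}
$$

The sign is $+$ while the particle approaches the wall and $-$ while it recedes.

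Suppose the particle crosses $z=N$ toward the wall with tangent line $\ell$. We denote by $T_N(\ell,\varepsilon)$ its tangent line when it returns to $z=N$.

**Lemma 2.** *Consider a compact set of chords on which $r<\min(d(\ell),d(T\ell),\rho)$. For all large $N$, the map $T_N$ extends holomorphically to $|\varepsilon|\le r/N$ and to a complex neighborhood of the set that does not depend on $N$. Uniformly,*

$$
T_N=T+O(\varepsilon),\qquad T_M-T_N=O(e^{-N^2})\quad(M\ge N,\ |\varepsilon|\le r/M). \tag{6}
$$

*For $|\varepsilon|\le r/(N+1)$,*

$$
T_{N+1}-T_N=\int_N^{N+1}a(z)\,Y(T_N,\varepsilon z)\,dz+O(e^{-2N^2}), \tag{7}
$$

*where $Y(F,v)$ is the function $\ell\mapsto B_-(F(\ell),v)-DF(\ell)B_+(\ell,v)$.*

*Proof.* First fix $N$. Let $\mathbf q_0$ be the forward end of $\ell$. Write the position as $\mathbf q_0+\varepsilon\mathbf q_1$ and divide time by $\varepsilon$. The equations of motion become holomorphic in $(\ell,\varepsilon)$. At $\varepsilon=0$ they describe the flat wall $-\operatorname{erf}(\nabla u(\mathbf q_0)\cdot\mathbf q_1)$. Since $E<1$, the particle returns transversally to $z=N$ in finite time, with mirrored velocity. Thus $T_N$ is holomorphic near $\varepsilon=0$, and $T_N(\cdot,0)=T$.

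For uniformity, work near one chord $\ell_*$. Let $\Psi^\pm$ be the solution maps of Eq. (5). Then

$$
T_N=\Psi^-_{N_0\to N}\circ T_{N_0}\circ\Psi^+_{N\to N_0}. \tag{8}
$$

By Lemma 1(a), $B_\pm$ and their derivatives are bounded for $|v|\le r$ on fixed balls about $\ell_*$ and $T\ell_*$. Fix $N_0$ with $\int_{N_0}^\infty a$ small. Solutions starting near the centers then stay in these balls for all complex $|\varepsilon|\le r/N$. Because $\int_{N_0}^\infty za\,dz<\infty$, Gronwall's inequality shows that $\Psi^\pm$ differ from their values at $\varepsilon=0$ by $O(\varepsilon)$, uniformly in $N$.

At $\varepsilon=0$, the line $\Psi^+_{N\to N_0}(\ell_*)$ converges to a real chord as $N\to\infty$, and $T_{N_0}$ is holomorphic near that chord. Equation (8) now gives the extension and the first estimate in Eq. (6). The other estimates follow from $T_M=\Psi^-_{N\to M}\circ T_N\circ\Psi^+_{M\to N}$, by one Picard iteration and $\int_N^\infty a=O(e^{-N^2})$. Compactness completes the proof. ∎

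Finally, fix a small $\delta\le r/2$. Let $\mathcal T_\varepsilon$ be the return map of the flow to the section $\{u=\delta,\ \dot u>0\}$, with the tangent line as coordinate. The force is $O(e^{-c/\varepsilon^2})$ on a fixed complex neighborhood of $\Omega\cap\{u\ge\delta\}$. For $\varepsilon>0$ this gives

$$
\mathcal T_\varepsilon=T_{\lfloor\delta/\varepsilon\rfloor}(\cdot,\varepsilon)+O(e^{-c/\varepsilon^2}). \tag{9}
$$

In particular, $\mathcal T_\varepsilon\to T$ with all derivatives on compact sets, in agreement with Refs. [5, 6]. The speed is constant on the section, and there $\mathbf p\cdot d\mathbf q=|\mathbf p|(dt_--m\,d\varphi)$. Hence $\mathcal T_\varepsilon$ is exact symplectic for the form $m\,d\varphi$.

## V. Chaos and Regularity

### A. Splitting of separatrices

**Proposition 2.** *Assume alternative (ii) of Proposition 1. There is an orbit through $\gamma$, of least depth $d_0$, at which the gap between the stable and unstable curves of $\mathcal T_\varepsilon$ has an asymptotic expansion $\Delta(\varepsilon)\sim\sum_kc_k\varepsilon^k$ with*

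$$
|c_k|=\Big(\frac{k}{2e}\Big)^{k/2}d_0^{-k}\,e^{O(\sqrt k)}\qquad(k\to\infty). \tag{10}
$$

*In particular, $\Delta(\varepsilon)\ne0$ for all sufficiently small $\varepsilon>0$.*

*Proof.* **Step 1: choice of the orbit.** Parametrize $\gamma$ regularly and analytically by $\tau$. Take a compact subarc on which $d<d_1$, where $d_1<\min(d_{\mathcal P},\rho)$. Only finitely many of the functions $d(T^j\gamma(\tau))$ take values at most $d_1$ on this subarc. They are analytic on $\gamma$. They are also nonconstant, because their limits at its ends are at least $d_{\mathcal P}$. Choose $\tau$ in the subarc, avoiding their critical points and the isolated points where two of them agree.

Write $\ell_j=T^j\gamma(\tau)$ and $\xi_j=\partial_\tau\ell_j$. The minimum $d_0=\min_jd(\ell_j)$ is attained on a finite set $J$. The depth functions indexed by $J$ coincide identically. Therefore

$$
\xi_i\cdot\nabla d(\ell_i)\ \text{ has the same nonzero value for all }i\in J. \tag{11}
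$$

Set $r=0.95\,d_0$ and choose $R$ with

$$
d_0<R<\min\Big(2r,\ \rho,\ \inf_{j\notin J}d(\ell_j)\Big).
$$

**Step 2: the gap.** We use the standard sequence-space construction [15]. Let $F=(F_j)_{j\in\mathbb Z}$ be a sequence of holomorphic maps, defined on balls of a fixed small radius about the $\ell_j$ and uniformly close to $T$. Fix $j_0$ with $j_0,j_0+1\notin J$, and a real vector $\mathbf v$ with $\omega(\xi_{j_0+1},\mathbf v)=1$. We solve

$$
\hat\ell_{j+1}=F_j(\hat\ell_j)+\delta_{jj_0}\,\mathcal D\,\mathbf v,\qquad(\hat\ell_{j_0}-\ell_{j_0})\cdot\xi_{j_0}=0 \tag{12}
$$

for a number $\mathcal D$ and a sequence $(\hat\ell_j)$ uniformly close to $(\ell_j)$.

By hyperbolicity of $\mathcal P$, the equation $\eta_{j+1}-DT(\ell_j)\eta_j=f_j$ with bounded $f$ has a bounded solution exactly when $\sum_j\omega(\xi_{j+1},f_j)=0$. That solution is unique up to a multiple of $(\xi_j)$ [15]. The linearization of Eq. (12) is therefore invertible. The implicit function theorem gives $\mathcal D(F)$ and $\hat\ell_j(F)$, holomorphic in $F$ for the supremum norm.

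Let $\Lambda_i(F)$ be the derivative of $\mathcal D$ with respect to a constant vector added to $F_{i-1}$. The solvability condition gives $\Lambda_i(T)=-\omega(\xi_i,\cdot)$. By Eqs. (4) and (11), the numbers

$$
G_i=\Lambda_i(T)X(\ell_i,d_0)=K_i\,\xi_i\cdot\nabla d(\ell_i),\qquad K_i>0,\quad i\in J, \tag{13}
$$

are nonzero and have a common sign.

Define $\Delta(\varepsilon)=\mathcal D(\mathcal T_\varepsilon)$. For this map, the two halves of the sequence (12) remain near the periodic orbit as $j\to\mp\infty$. Thus $\mathcal T_\varepsilon(\hat\ell_{j_0})$ lies on the unstable continuation of $\gamma$, and $\hat\ell_{j_0+1}$ lies on the stable one. They differ by the transverse vector $\Delta\mathbf v$.

**Step 3: the expansion.** Put $D_N(\varepsilon)=\mathcal D(T_N(\cdot,\varepsilon))$. By Eq. (6), $D_{N+1}-D_N$ is holomorphic and $O(e^{-N^2})$ for $|\varepsilon|\le r/(N+1)$. Writing $[\varepsilon^k]$ for a Taylor coefficient, define

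$$
c_k=[\varepsilon^k]D_{N_1}+\sum_{N\ge N_1}[\varepsilon^k](D_{N+1}-D_N). \tag{14}
$$

The series converges by Cauchy's estimate, and $c_k$ does not depend on the large integer $N_1$.

For $N+1\le\delta/\varepsilon$, the Taylor remainder of $D_{N+1}-D_N$ after degree $k$ is at most $Ce^{-N^2}[\varepsilon(N+1)/r]^{k+1}$. These remainders sum to $O(\varepsilon^{k+1})$. The terms of Eq. (14) with larger $N$ are exponentially small in $1/\varepsilon^2$. Together with Eq. (9), this proves $\Delta\sim\sum c_k\varepsilon^k$.

**Step 4: linearization in the tail.** Insert Eq. (7) in the first-order Taylor expansion of $\mathcal D$ at $T_N$. In the linear term, replace $T_N$ by $T_{N/2}$, which differs from it by $O(e^{-N^2/4})$. For $|\varepsilon|\le r/(N+1)$ we obtain

$$
D_{N+1}-D_N=\int_N^{N+1}a(z)\,\Phi_{N,z}(\varepsilon z)\,dz+O(e^{-5N^2/4}), \tag{15}
$$

where

$$
\Phi_{N,z}(v)=\mathcal D'(F)\,[Y(F,v)],\qquad F=T_{N/2}(\cdot,v/z).
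$$

The replacement enlarges the domain. Since $R<2r$, this $F$ is holomorphic on the whole disk $|v|\le R$, and it equals $T+O(1/N)$ there.

Group the terms of $Y$ by chords. Chord $i$ contributes $B_-\circ F$ at index $i-1$ and $-DF\,B_+$ at index $i$. By Lemma 1(a), the chords outside $J$ together give a bounded holomorphic function on $|v|\le R$.

For $i\in J$, subtract $B_+(\hat\ell_i,v)$ from the variation of $\hat\ell_i$ in the linearized Eq. (12). This combines the two terms into the single vector $(B_--B_+)(\hat\ell_i,v)$ added to $F_{i-1}$. Lemma 1(b) then gives

$$
\Phi_{N,z}(v)=\sum_{i\in J}\frac{\Lambda_i(F)\,X(\hat\ell_i(F),v)}{\sqrt{d(\hat\ell_i(F))-v}}+\Phi^{\rm reg}_{N,z}(v), \tag{16}
$$

with $\Phi^{\rm reg}_{N,z}$ holomorphic and uniformly bounded on $|v|\le R$.

**Step 5: late coefficients.** On this disk, $d(\hat\ell_i(F))=d_0+O(1/N)$. By Rouché's theorem, the radicand in Eq. (16) has exactly one zero $v_i=d_0+O(1/N)$, which is real by conjugation symmetry. By the maximum principle, the radicand equals $(v_i-v)[1+O(1/N)]$.

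Each singular term is therefore $f_i(v)(v_i-v)^{-1/2}$, where $f_i$ is holomorphic and bounded on the disk and $f_i(v_i)=G_i+O(1/N)$. Subtracting $f_i(v_i)(v_i-v)^{-1/2}$ leaves a bounded holomorphic multiple of $(v_i-v)^{1/2}$, whose coefficients are $O(k^{-3/2}v_i^{-k})$. The binomial series now yields, uniformly in $z$,

$$
[v^k]\Phi_{N,z}=\sum_{i\in J}\frac{G_i+O(N^{-1}+k^{-1})}{\sqrt{\pi k}\;v_i^{\,k+1/2}}. \tag{17}
$$

Fix $N_1$ large. For all large $k$, these real numbers have the same sign for every $N\ge N_1$, so their contributions to Eq. (14) cannot cancel. For fixed $\mu>0$ and $C\ge0$,

$$
\sum_{N\ge N_1}e^{-\mu N^2}(N+C)^k=\Big(\frac{k}{2e\mu}\Big)^{k/2}e^{O(\sqrt k)}.
$$

Hence the integrals in Eq. (15) contribute an amount of the size stated in Eq. (10). The last formula with $\mu=1$ gives the upper bound. The single term $N=\lfloor\sqrt{k/2}\rfloor$ gives the lower bound.

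By Cauchy's estimate, the errors in Eq. (15) contribute at most

$$
\Big(\frac{k}{2e}\Big)^{k/2}\Big(\frac{\sqrt5}{2}\,r\Big)^{-k}e^{O(\sqrt k)}.
$$

This is exponentially smaller, because $\sqrt5\,r/2>1.06\,d_0$. The first term of Eq. (14) is $O((N_1/r)^k)$ and is also negligible. This proves Eq. (10).

In particular, there is a first nonzero coefficient $c_{k_*}$, and $\Delta=c_{k_*}\varepsilon^{k_*}[1+O(\varepsilon)]$. ∎

### B. Topological entropy and invariant tori

*Proof of Theorem 1(a).* Suppose first that $T$ has positive entropy. In arc-length and angle coordinates, it is a smooth diffeomorphism of a closed annulus that fixes the boundary. By Katok's theorem [16], it has a hyperbolic periodic point with a transverse homoclinic orbit in the interior. These persist for $\mathcal T_\varepsilon$.

Otherwise Proposition 2 applies. For small $\varepsilon$, a short segment $I$ transverse to $\gamma$ joins distinct points $\ell^u$ and $\ell^s$ of the unstable and stable curves. We show that the curves cross.

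By exactness, $\mathcal T_\varepsilon^*(m\,d\varphi)-m\,d\varphi=dS$ for some function $S$. Put $S_q=\sum_{j<q}S\circ\mathcal T_\varepsilon^j$. This function has a single value $S_*$ on the periodic orbit. The integral of $m\,d\varphi$ along the unstable curve from $\ell^u$ to $\mathcal T_\varepsilon^q\ell^u$ is $S_q(\ell^u)-S_*$. The corresponding integral along the stable curve is $S_q(\ell^s)-S_*$. The integrals over $\mathcal T_\varepsilon^qI$ and $I$ differ by $S_q(\ell^s)-S_q(\ell^u)$.

The loop formed by these four arcs therefore encloses zero signed area. The two invariant curves are distinct graphs over $\gamma$, so their difference must change sign. By analyticity they cross at an isolated point. Iterating this crossing gives a cycle of topological crossings between points of the periodic orbit. Such a cycle implies positive entropy, by the theorem of Burns and Weiss [17].

In both cases the return times are bounded, so the flow has positive entropy as well. ∎

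*Proof of Theorem 1(b).* On sufficiently thin annuli near grazing, Lazutkin's coordinates make $T$ close enough to an integrable twist for Moser's invariant curve theorem to apply [18]. Fix two disjoint compact annuli of this kind. For small $\varepsilon$, the map $\mathcal T_\varepsilon$ satisfies the same smallness condition, and it has the intersection property because it is exact. It thus has an invariant circle in each annulus. The flow through these circles forms two tori. The invariant region between the tori and its complement both have positive volume. ∎

### C. The regular band

We now fix $E=0$ and $\beta<1$, and let both $s^2$ and $1/h$ be small. Define

$$
b=\beta^{-2}-1=\sinh^2(\lambda/2),\qquad\omega_k=2\pi k/\lambda,\qquad\chi(t)=\frac{\cosh^2t}{\cosh^2t+b},
$$

with $\lambda>0$. The focal orbits of the hard ellipse bounce at $(x,w)=(-1)^j(\tanh t_j,\operatorname{sech}t_j)$, where $t_j=t+j\lambda$. At each bounce, $\chi(t_j)$ is the squared cosine of the angle of incidence, and $|\nabla u|=2/\sqrt\chi$. Set

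$$
P(\chi)=\int_0^1\frac{\operatorname{erf}^{-1}(\chi v-1)}{2\sqrt{1-v}}\,dv,\qquad
\Theta_k=\frac{b\sinh(\pi\omega_k/2)}{\pi\omega_k}\int_{-\infty}^{\infty}[\chi P(\chi)-P(1)]\cos(\omega_kt)\,dt .
$$

**Theorem 2.** *Measured in the variable conjugate to $t$, the gap between the separatrices of the major-axis orbit is $\pm\mathcal L'(t)+O((h^{-1}+s^2)^2)$, where*

$$
\mathcal L(t)=\frac{2\sqrt2\,\pi}{b\lambda}\sum_{k\ge1}\frac{\omega_k}{\sinh(\pi\omega_k/2)}\Big(\frac{\Theta_k}{h}-s^2\Big)\cos\omega_kt . \tag{18}
$$

*The constants satisfy $\Theta_1>0$, $|\Theta_k|\le\Theta_1$, and $\Theta_2<\Theta_1$. Thus the first harmonic vanishes on the curve*

$$
s^2h=\Theta_1(\beta), \tag{19}
$$

*while the second does not. The entropy is positive whenever $h^{-1}+s^2$ is sufficiently small.*

*Proof.* Lemma 2 holds with $s^2$ as an additional small holomorphic parameter. Since $a$ has finite moments, $\mathcal T_\varepsilon$ has bounded second derivatives in $(\varepsilon,s^2)$ up to $\varepsilon=0$. Melnikov theory for exact maps [7] then gives the stated form of the gap. Up to a constant, $\mathcal L$ is the sum over bounces of the first-order change of the generating function, minus its value on the periodic orbit.

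The generating function is the reduced action $-\int\mathbf q\cdot d\mathbf p$. Its derivative in a parameter is minus the time integral of the derivative of the potential, up to exponentially small boundary terms. In the flat-wall limit, the normal speed is $\sqrt{2(\chi-\operatorname{erfc}z)}$. The first-order change per bounce is therefore

$$
\frac{2}{|\nabla u|}\int_{\operatorname{erfc}z<\chi}\frac{(s^2x^2w^2-\varepsilon z)\operatorname{erf}'(z)}{\sqrt{2(\chi-\operatorname{erfc}z)}}\,dz=\sqrt2\,\chi\,[s^2x^2w^2+\varepsilon P(\chi)]. \tag{20}
$$

To sum over the bounces, we use

$$
f_\alpha(t)=\frac1{\cosh^2t+\sinh^2\alpha},\qquad\int_{-\infty}^{\infty}f_\alpha\cos(\omega_kt)\,dt=\frac{2\pi\sin\omega_k\alpha}{\sinh2\alpha\,\sinh(\pi\omega_k/2)}.
$$

The function $1-\chi=bf_{\lambda/2}$ contributes no harmonics. Also, $\chi x^2w^2=-f_0/b+(1+1/b)f_{\lambda/2}$. Poisson summation of Eq. (20) now gives Eq. (18).

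It remains to prove the inequalities. The error function has no critical points, and its only finite asymptotic values are $\pm1$ [19]. Its inverse therefore continues from $(-1,1)$ to the upper half-plane. It takes no real value there, so it maps that half-plane into itself. The same holds for $P$, which is real on $(0,2)$. The integral representation of such functions [20] gives a finite positive measure $\nu$ with

$$
P(\chi)=P(1)+\int_{-1}^1\frac{\chi-1}{1+\mu(\chi-1)}\,d\nu(\mu).
$$

The measure is not concentrated at $\mu=1$, because $P$ is nonconstant and is $o(1/\chi)$ as $\chi\to0$.

Define $\alpha\ge0$ by $\sinh^2\alpha=(1-\mu)b$. Then $\alpha<\lambda$, and

$$
\frac{\chi(\chi-1)}{1+\mu(\chi-1)}=\frac b\mu\,\big[(1-\mu)f_\alpha-f_{\lambda/2}\big].
$$

Consequently, with the integrand extended by continuity at $\mu=0$ and $\mu=1$,

$$
\Theta_k=2b^2\int_{-1}^1\frac{(1-\mu)\sin\omega_k\alpha}{\mu\,\omega_k\sinh2\alpha}\,d\nu(\mu).
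$$

Since $\alpha<\lambda/2$ exactly when $\mu>0$, the integrand for $k=1$ is positive for all $\mu<1$. The $k$th integrand is the first multiplied by $\sin(k\omega_1\alpha)/(k\sin\omega_1\alpha)$. This factor has modulus at most $1$. For $k=2$ and $\mu<1$, it equals $\cos\omega_1\alpha<1$. The three inequalities follow.

Because $\Theta_1\ne\Theta_2$, one of the first two harmonics has amplitude at least $c(h^{-1}+s^2)$. The gap therefore changes sign, and Ref. [17] gives positive entropy. ∎

The curve (19) separates a region dominated by softness from one dominated by squareness, and it moves to lower hardness as $s$ grows. It is thus a natural candidate for the regular band of Ref. [4]. This identification is an interpretation, since the theorem concerns separatrices rather than averaged Lyapunov exponents.

### D. Arbitrary hardness

*Proof of Theorem 1(c).* The complexified major-axis orbit is

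$$
\Gamma:\quad y=p_y=0,\qquad p_x^2=2W(x),\qquad W(x)=E+\operatorname{erf}[h(1-x^2)].
$$

The derivative $W'$ vanishes only at $x=0$, where $W>0$. Thus the zeros of $W$ are simple, and $\Gamma$ contains no equilibrium. A transverse variation $\eta$ obeys

$$
(\sqrt W\,\eta')'=(\sqrt W)'\,g(x)\,\eta,\qquad g(x)=\frac{1-s^2x^2}{\beta^2x}. \tag{21}
$$

The finite singularities of this equation are the zeros of $W$, with exponents $0$ and $1/2$.

We use Ziglin's argument [21]. The lowest homogeneous part in $(y,p_y)$ of a nonconstant meromorphic integral is invariant under the monodromy along $\Gamma$. After subtracting a constant from the integral if necessary, this part is nonconstant. Its zero and pole lines form a nonempty finite invariant set. Since $\Gamma$ covers the $x$ plane twice, the monodromy group of Eq. (21) would then have a finite orbit on the projective line of solutions. We show that it has none.

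For large $x$ with $|\arg x|\le\pi/16$, we have $W\to E-1\ne0$ and $W'=O(e^{-c|x|^4})$. Each solution is therefore determined by an affine asymptote in this sector. We label a line of solutions by the zero of its asymptote, a point of $\mathbb C\cup\{\infty\}$.

Put $\zeta=-\log\operatorname{erfc}[h(x^2-1)]$. The standard asymptotics of $\operatorname{erfc}$ give $\zeta\sim h^2x^4$ for $|\arg x|\le\pi/5$. The inverse $x(\zeta)$ exists for large $\zeta$ with $|\arg\zeta|\le2\pi/3$, and $dx/d\zeta\sim x/(4\zeta)$. For a large integer $n$, consider the path

$$
\zeta=-\log(1-E)+2\pi in+\tau,\qquad\tau\ge0.
$$

It starts at a zero $x_n$ of $W$, with $|x_n|$ of order $n^{1/4}$, and ends in the sector above. Along it $W=(E-1)p^2$, where $p=\sqrt{1-e^{-\tau}}$ runs from $0$ to $1$.

Let $Z=g(x_n)(x-x_n)$ and $\tilde g=g(x)/g(x_n)$. Since $dx/d\tau=O(n^{-3/4})$ and $g(x_n)=O(n^{1/4})$, we have $Z=O(n^{-1/2}\tau)$. The explicit form of $g$ gives $\tilde g=1+O(\tau/n)$. In the variables $A=\eta-Z\,d\eta/dZ$ and $\Pi=p\,d\eta/dZ$, Eq. (21) reads

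$$
\frac{d\Pi}{dp}=\tilde g\Big(A+\frac Zp\,\Pi\Big),\qquad\frac{dA}{dp}=\frac Z{p^2}\,\Pi-\frac Zp\,\frac{d\Pi}{dp}.
$$

Because $\tau\le p^2(1+\tau)$, its coefficients differ from those of $d\Pi/dp=A$, $dA/dp=0$ by $O(n^{-1/2}(1+\tau)^3)$. This error tends to zero in $L^1(0,1)$.

The eigensolutions of the monodromy around $x_n$ start from $(A,\Pi)=(0,1)$ and $(1,0)$. By Gronwall's inequality they end at $(0,1)+o(1)$ and $(1,1)+o(1)$. Their asymptotes $A+\Pi Z$ vanish, respectively, at

$$
a_n=x_n+\frac{o(1)}{g(x_n)}\sim x_n,\qquad b_n=x_n-\frac{1+o(1)}{g(x_n)}\sim\vartheta x_n.
$$

Here $\vartheta=1$ if $s>0$, and $\vartheta=1-\beta^2>0$ if $s=0$. The monodromy acts as the involution with these fixed points,

$$
M_n(x)=\frac{(a_n+b_n)x-2a_nb_n}{2x-(a_n+b_n)}.
$$

For each fixed finite $x$, we have $M_n(x)\sim2\vartheta x_n/(1+\vartheta)$. Also, $M_n(\infty)\sim(1+\vartheta)x_n/2$. Every orbit is therefore infinite. ∎

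## VI. Conclusions

We have shown that the circle is the only integrable member of the soft squircle family, in two senses. At any hardness, it is the only shape with an additional meromorphic integral. For every other shape with $s<1$, every sufficiently hard wall also gives positive topological entropy. The chaos observed numerically in Refs. [3, 4] is thus established in the steep-wall regime, with no exceptional shapes or energies. Invariant tori exist in the same regime, so the apparently ergodic behavior reported in Ref. [4] cannot be true ergodicity once $h$ is large enough at fixed $s<1$. Near the ellipse, Eq. (19) locates where softness and squareness cancel in the leading harmonic.

These results have limits. The proof gives no numerical value for $h_0$, and at moderate hardness we obtain only nonintegrability. Positive topological entropy does not imply that the chaotic orbits fill a positive volume. The fine stripes that Ref. [4] associates with the breathing of chaos remain to be explained.
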